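\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\prk}{P_r^{(k)}}
\newcommand{\prkl}{P_r^{k,\ell}}
\newcommand{\olsrt}{\tilde R_t}

\title{A short proof of the upper bound on the on-line size Ramsey number
of monotone tight paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-2pc}
\begin{abstract}
The {\it monotone tight path} $\prk$ has $r$ linearly ordered vertices, and its
$m=r-k+1$ edges are the intervals of size $k$.  Its {\it on-line size Ramsey
number} $\olsrt(\prk)$ is the number of rounds Builder needs to force a
monochromatic copy, when in each round Builder names an edge and Painter gives
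it one of $t$ colors.  Let $R$ be the corresponding vertex Ramsey number.

P\'erez-Gim\'enez, Pra{\l}at, and West bounded $\olsrt(\prk)$ by a product of
sizes and widths of iterated down-set lattices.  They deduced
$\olsrt(\prk)\le R(\lg R)^{2+\eps}$ for $k\ge4$ and large $tm$, with a somewhat
larger exponent for $k=3$.  We prove their theorem using a Builder strategy
that is defined and analyzed in one short induction.  The same strategy lowers
the exponent from $2+\eps$ to $1+\eps$.
\end{abstract}

\section{Introduction}

Ramsey theory asks how large a structure must be before every coloring of it
contains a given monochromatic pattern.  Here the structures are $k$-uniform
hypergraphs whose edges receive $t$ colors.  They are {\it ordered}: the
vertices lie in a linear order, which copies must preserve.  The {\it Ramsey
number} $R_t(G)$ is the least $n$ such that a monochromatic $G$ occurs however
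the $k$-subsets of $[n]=\{1,\dots,n\}$ are colored.

One may instead count the edges that must be inspected to find such a copy.  In
the game of Beck~\cite{B} and of Kurek and Ruci\'nski~\cite{KR}, {\it Builder}
plays edges one at a time on a large vertex set, and {\it Painter} colors each
before seeing the next.  Builder wins when a monochromatic $G$ appears.  The
least number of rounds in which Builder can guarantee a win is the {\it on-line
size Ramsey number} $\olsrt(G)$.

Our target is the {\it monotone tight path} $\prk$, whose edges are the
$m=r-k+1$ intervals of size $k$ in $[r]$.  Throughout, $k,m,t\ge2$, and
$\lg=\log_2$.  The problem is governed by a sequence of posets.  The poset $Q_1$
is $[t]\times[m-1]$, with $(c,p)\le(c',p')$ when $c=c'$ and $p\le p'$; thus it
has one chain for each color.  The poset $Q_{i+1}$ is the family of down-sets of
$Q_i$, including the empty one, under inclusion.  Write $q_i$ for $|Q_i|$ and
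$a_i$ for the maximum size of an antichain in $Q_i$.  In particular,
$q_1=t(m-1)$, $a_1=t$, and $q_2=m^t$.

\begin{thm}[Moshkovitz and Shapira~\cite{MS}; see also~\cite{MSW}]\label{MSthm}
$R_t(\prk)=q_k+1$.
\end{thm}

The main theorem of P\'erez-Gim\'enez, Pra{\l}at, and West says that Builder
needs only a few edges per vertex.  To state it, set $\gamma=1/(t-1)$ for $k=3$
and $\gamma=0$ for $k\ge4$.

\begin{thm}[{\cite[Theorem 10]{PPW}}]\label{PPWthm}
For all $k,m,t\ge2$,
\[
\olsrt(\prk)\le q_kq_{k-1}\prod_{i=1}^{k-1}a_i .
\]
If $k\ge3$, $\eps>0$, and $tm$ is large enough in terms of $\eps$, then the
right side is at most $q_k(\lg q_k)^{2+\gamma+\eps}$.
\end{thm}

We give a short, self-contained proof of Theorem~\ref{PPWthm}.  It passes
through the stronger inequality
\[
\olsrt(\prk)\le(q_k+1)\prod_{i=2}^k\min\{a_i,q_{i-1}\},
\]
which also replaces the exponent $2+\gamma+\eps$ with $1+2\gamma+\eps$.

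The proof in~\cite{PPW} gives every set of fewer than $k$ vertices an exact
label, which changes during the game.  To raise the label of a vertex, Builder
plays a whole batch of edges chosen in advance.  Justifying this takes a
recursively defined relation (``follows''), a tree of labels and its
``instances'', two lemmas about them, and separate treatments of the initial
labels and the final move.  We keep only lower bounds on labels, and we let
Builder see each answer before choosing the next edge.  All of these
ingredients are then replaced by Lemma~\ref{key}.

Several of the ideas are inherited.  Labeling by iterated down-sets is due to
Moshkovitz and Shapira~\cite{MS}, in the form given by Milans, Stolee, and
West~\cite{MSW}; it extends Seidenberg's proof~\cite{Se} of the
Erd\H{o}s--Szekeres Theorem.  Extending only sets with maximal labels, which
brings in the widths $a_i$, is from~\cite{PPW}.  Testing each new vertex against
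earlier ones until it earns an unused label goes back at least to Conlon, Fox,
and Sudakov~\cite{CFS}.  For monotone paths with $k=2$, Fox, Pach, Sudakov, and
Suk~\cite{FPSS} and Balogh, Clemen, Heath, and Lavrov~\cite{BCHL} gave
vertex-by-vertex strategies whose bounds are better than ours when $t$ is fixed.
The strategy in~\cite{BCHL} also keeps lower bounds on labels and uses a
recursive search, although the recursion is on the number of colors.  A
recursion on uniformity, for cliques, appears in work of Dob\'ak and
Mulrenin~\cite{DM}.

Section~\ref{sec:graph} illustrates the strategy on graphs, and
Section~\ref{sec:hyp} proves Theorem~\ref{PPWthm} without relying on it.
For comparison we then recall the Painter strategy of~\cite{PPW}.  The lower
bound it gives is slightly weaker than the one stated there, which we do not
claim; Remark~\ref{gap} explains the discrepancy.  We close with loose paths.

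\section{The strategy for graphs ($k=2$)}\label{sec:graph}

Here an element of $Q_2$ is a vector in $\{0,\dots,m-1\}^t$.  Say that a vertex
{\it reaches} the vector $u$ if, for each color $c$, it ends a monotone path
with $u_c$ edges in color $c$.

\begin{thm}[{\cite[Theorem 2]{PPW}}]
$\olsrt(P_{m+1}^{(2)})\le tm^{t+1}$.
\end{thm}

\begin{proof}
Builder treats the vertices from left to right.  At vertex $y$, Builder starts
with $u=0$, which $y$ reaches.  While some earlier vertex $x$ also reaches $u$,
Builder plays $xy$, if it is not yet present.  If its color is $c$, then $y$
ends a path with $u_c+1$ edges in color $c$.  Either this wins, or Builder adds
$1$ to $u_c$ and continues.  Within $t(m-1)+1$ rounds, Builder wins or $y$
reaches a vector that no earlier vertex reaches.  The latter happens at most
$m^t$ times, and $(m^t+1)(t(m-1)+1)\le tm^{t+1}$.
\end{proof}

\section{The strategy for hypergraphs}\label{sec:hyp}

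For general $k$ we run the same loop, replacing ``play $xy$'' with a call to the
loop one level down.  We write sets of vertices as increasing lists.  Thus
$xYy$ denotes $\{x\}\cup Y\cup\{y\}$, and the notation asserts that $x$ comes
first and $y$ last.  The list $Y$ may be empty.

\begin{defn}\label{reach}
A $k$-set {\it reaches} $(c,p)\in Q_1$ if it is the last edge of a monotone tight
path consisting of $p$ played edges of color $c$.  For $2\le i\le k$, a
$(k-i+1)$-set $Z$ {\it reaches} $E\in Q_i$ if each element of the down-set
$E\subseteq Q_{i-1}$ is reached by some set of the form $xZ$.
\end{defn}

A set that reaches an element continues to do so as more edges are played.  It
also reaches all smaller elements; in $Q_1$ this is seen by deleting initial
edges of the path.  Let $b_1=1$, and let $b_i=b_{i-1}\min\{a_i,q_{i-1}\}$ for
$i\ge2$.

\begin{lem}\label{key}
Let $1\le i\le k$, let $Yy$ be a $(k-i+1)$-set, and let $D$ be a down-set of
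$Q_i$.  Suppose that each element of $D$ is reached by some set $xY$ with
$x<\min Yy$.  Then within $b_i$ rounds Builder can win or make $Yy$ reach an
element of $Q_i-D$.
\end{lem}

\begin{proof}
We use induction on $i$.  For $i=1$, Builder plays $Yy$, if it is not yet
present.  Let $c$ be its color, and let $p$ be the number of elements of $D$ in
the chain for $c$.  If $p>0$, then some edge $xY$ ends a path with $p$ edges in
color $c$.  Hence, whether or not $p>0$, the edge $Yy$ ends such a path with
$p+1$ edges.  If $p+1=m$, then Builder has won.  Otherwise $Yy$ reaches
$(c,p+1)$, which is not in $D$.

For $i>1$, Builder maintains an element $E$ of $Q_i$ that $Yy$ reaches, starting
with $E=\varnothing$.  While $E\in D$, Builder repeats the following step.
\begin{quote}
Choose a maximal element $M$ of $D$ with $E\subseteq M$, and choose $x<\min Yy$
such that $xY$ reaches $M$.  By Definition~\ref{reach}, the hypothesis of the
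lemma holds for $i-1$, the set $xYy$, and the down-set $M$.  Within $b_{i-1}$
rounds, Builder therefore wins or makes $xYy$ reach some $e\in Q_{i-1}-M$.  Add
$e$ and all elements below it to $E$.  Since $xYy$ reaches these elements, $Yy$
still reaches $E$.
\end{quote}
When this process stops, Builder has won or $E\notin D$, as desired.

It remains to count the steps.  Once $M$ has been used, $E$ contains an element
outside $M$, so $M$ is never used again.  The maximal elements of $D$ form an
antichain, so there are at most $a_i$ steps.  There are also at most $q_{i-1}$
steps.  Indeed, if $D=Q_i$, then $D$ has only one maximal element.  Otherwise,
every step begins with $E$ a proper subset of $Q_{i-1}$, and $E$ grows from each
step to the next.
\end{proof}

\begin{thm}\label{main}
For all $k,m,t\ge2$,
\[
\olsrt(\prk)\le(q_k+1)\prod_{i=2}^k\min\{a_i,q_{i-1}\}.
\]
\end{thm}

\begin{proof}
For $y=1,\dots,q_k+1$ in turn, Builder applies Lemma~\ref{key} with $i=k$, with
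$Y$ empty, and with $D$ the down-set of all elements of $Q_k$ reached by vertices
before $y$.  Each application takes at most $b_k$ rounds, and it wins the game
or enlarges $D$.  The set $D$ can grow at most $q_k$ times.
\end{proof}

This completes the analysis of the game.  To express the bound in terms of
$q_k$, we need to know that $q_i$ grows quickly.  The next lemma condenses the
computation in~\cite{PPW}.  All $o(1)$ terms tend to $0$ as $tm\to\infty$,
uniformly in $i$ and $k$.

\begin{lem}\label{growth}
For $i\ge2$, we have $q_i/q_{i-1}\le a_i\le\lg q_{i+1}$.  For $k\ge3$,
\[
q_{k-1}\le(\lg q_k)^{1+\gamma+o(1)}
\qquad\text{and}\qquad
q_1\cdots q_{k-1}\le(\lg q_k)^{1+2\gamma+o(1)}.
\]
\end{lem}

\begin{proof}
Different subsets of an antichain generate different down-sets, so
$q_{i+1}\ge2^{a_i}$.  Incomparable elements generate incomparable down-sets, so
$a_i\ge a_1\ge2$.  The down-sets of $Q_{i-1}$ of any one size form an antichain
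in $Q_i$, so $q_i\le2+(q_{i-1}-1)a_i\le q_{i-1}a_i$.

For $i\ge2$, define $\theta_i$ by $q_1\cdots q_{i-1}=q_i^{\theta_i}$.  The first
statement gives $\lg q_{i+1}\ge q_i^{1-\theta_i}$.  When $\theta_i<1$, it follows
that
\begin{equation}\label{eq:theta}
q_i\le(\lg q_{i+1})^{1/(1-\theta_i)}
\qquad\text{and}\qquad
q_1\cdots q_i\le(\lg q_{i+1})^{(1+\theta_i)/(1-\theta_i)}.
\end{equation}
Since $t$ or $m$ is large, $\lg t/(t\lg m)=o(1)$; that is, $t=q_2^{o(1)}$.
Hence $q_1\le tm$ yields $\theta_2\le1/t+o(1)\le2/3$.  Whenever
$\theta_i\le2/3$, \eqref{eq:theta} gives
$\theta_{i+1}\le5\lg\lg q_{i+1}/\lg q_{i+1}$.  This is $o(1)$, because
$q_{i+1}\ge q_2\ge tm$.  By induction, $\theta_i=o(1)$ for all $i\ge3$.  Now
apply \eqref{eq:theta} with $i=k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{PPWthm}]
In Theorem~\ref{main}, bound the last minimum by $q_{k-1}$ and each other
minimum by $a_i$.  Since $q_k+1\le a_1q_k$, this proves the first statement.
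For the second, Lemma~\ref{growth} and $a_1=t=q_2^{o(1)}$ give
\[
q_2a_2a_1\le(\lg q_3)^{2+\frac1{t-1}+o(1)}
\qquad\text{and}\qquad
q_{k-1}\prod_{i=1}^{k-1}a_i\le a_{k-1}\prod_{i=1}^{k-1}q_i
\le(\lg q_k)^{2+o(1)}\quad(k\ge4).\qedhere
\]
\end{proof}

Bounding every minimum by $q_{i-1}$ instead gives the improved exponent.

\begin{cor}\label{better}
Let $k\ge3$ and $R=q_k+1$.  If $\eps>0$ and $tm$ is large enough in terms of
$\eps$, then $\olsrt(\prk)\le R(\lg R)^{1+2\gamma+\eps}$.\qed
\end{cor}

\begin{remark}
The exponent $1+2\gamma$ exceeds $2$ only when $k=3$ and $t=2$.  That case can be
improved by binary search, as in~\cite{BCHL}.  When $t=2$, the poset $Q_2$ is an
$m\times m$ grid.  At $i=2$ in Lemma~\ref{key}, list the at most $m$ candidates
for $M$ by first coordinate, and choose a middle one.  The resulting element $e$
eliminates it and all candidates on one side of it, so $1+\lg m$ steps suffice.
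Thus $\tilde R_2(P_r^{(3)})\le Rm^2(1+\lg m)$, where $m=a_2\le\lg R$.  The bound
$R(\lg R)^{2+\eps}$ therefore holds for every $k\ge3$ when $tm$ is large.
\end{remark}

We turn to Painter.  The following strategy is that of~\cite{PPW}, based on the
coloring in~\cite{MS,MSW}.

\begin{thm}\label{lower}
With $R=q_k+1$, always $\olsrt(\prk)\ge(a_k+1)/k\ge R/(kq_{k-1})$.  Hence
$\olsrt(\prk)\ge R/(k(\lg R)^{1+\gamma+\eps})$ under the hypotheses of
Corollary~\ref{better}.
\end{thm}

\begin{proof}
We show that Painter survives while at most $a_k$ vertices have been used; the
bounds then follow from Lemma~\ref{growth}.  As vertices appear, Painter gives
them distinct labels $f(x)$ from a largest antichain in $Q_k$.  Each $j$-set of
used vertices, for $j\le k$, receives a permanent label in $Q_{k-j+1}$ such that
\begin{equation}\label{eq:paint}
f(Yy)\not\le f(xY)\quad\text{for every set $xYy$ of at most $k+1$ used vertices.}
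\end{equation}
This holds when $Y$ is empty.  Given \eqref{eq:paint} for a set $xYy$ of size at
most $k$, choose $f(xYy)$ in $f(Yy)-f(xY)$.  For nonempty $Y$, the down-set $f(Y)$
then contains $f(xY)$ but not $f(Yy)$, so \eqref{eq:paint} follows by induction
on $|Y|$.  Painter colors each edge according to the chain of $Q_1$ containing
its label.  By \eqref{eq:paint}, labels strictly increase along a monochromatic
monotone tight path, so such a path has at most $m-1$ edges.
\end{proof}

On the fixed vertex set $[q_k]$, Painter can instead label the vertices by a
linear extension of $Q_k$.  Since Builder uses only $q_k+1$ vertices in
Theorem~\ref{main}, the two strategies also recover Theorem~\ref{MSthm}.

\begin{remark}\label{gap}
Theorem~11 of~\cite{PPW} states the lower bound $q_k/(k\lg q_k)$.  Its proof
combines the strategy above with the inequality $a_k\ge q_k/\lg q_k$.  However,
only the weaker inequality $a_k\ge q_k/q_{k-1}$ is established there, and the
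stronger one can fail.  For $k=t=2$ we have $a_2=m$, while
$q_2/\lg q_2=m^2/(2\lg m)>m$ for $m\ge5$.  We have not proved the lower bound in
that stronger form.  The issue has no bearing on Theorem~\ref{PPWthm}.
\end{remark}

Finally, consider the {\it $\ell$-loose path} $\prkl$, where $1\le\ell<k$ and
$r=k+\ell(m-1)$.  Its $m$ edges are the intervals of size $k$ in $[r]$ that start
at $1,\ell+1,2\ell+1,\dots$.  In~\cite{PPW} it is handled by adapting the whole
argument.  This can be avoided by applying on-line the two translations of Cox
and Stolee~\cite{CS}, the first of which they attribute to Cibulka.

\begin{thm}
If $h=\lceil k/\ell\rceil$, then $\olsrt(\prkl)=\olsrt(P^{(h)}_{m+h-1})$.  Hence
the bounds above hold for $\prkl$ with $h$ in place of $k$.
\end{thm}

\begin{proof}
{\bf Upper bound:} Builder follows a strategy for the $h$-uniform game, replacing
each vertex with a block of $\ell$ consecutive vertices and each edge with the
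first $k$ vertices in its $h$ blocks.  A tight path becomes an $\ell$-loose path
with the same number of edges.

{\bf Lower bound:} Painter reduces each edge to its vertices in positions
$1,\ell+1,\dots,(h-1)\ell+1$.  The edge receives the color that a strategy for
the $h$-uniform game gives, or has already given, to this $h$-set.  An
$\ell$-loose path reduces to a tight path with the same number of edges.
\end{proof}

\end{document}
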